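\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
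\DeclareMathOperator{\Hom}{Hom}

\title{Infinite monodromy of line subsheaves\\ around the wobbly divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The line subsheaves of given degree in a very stable vector bundle on a curve of genus $g\geq 2$ form a smooth projective variety, of dimension $m$ say. We study its monodromy as the bundle moves around the wobbly divisor. In every rank, we show that the Lefschetz numbers of the monodromy take infinitely many values exactly when $0<m<2g-2$. In this range the refined fixed point counts are nonzero in infinitely many homology classes. In rank two this answers two questions of Wilson, who conjectures that these numbers count multi-monopoles on the product of the curve with a circle. The proofs rest on showing that in codimension one the varieties acquire only ordinary double points.
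\end{abstract}

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geq 2$, a line bundle $\Lambda$ on it, and integers $n\geq 2$ and $d$. Put $J=\Pic^d(C)$. To a vector bundle $V$ of rank $n$ and determinant $\Lambda$ we attach the Quot scheme
\[
Q(V)=\{(L,[\alpha]) \mid L\in J,\ 0\neq\alpha\in H^0(V\otimes L)\}
\]
of its line subsheaves of degree $-d$. Its expected dimension is
\[
m=\chi+g-1,\qquad\text{where}\quad \chi=\chi(V\otimes L)=\deg\Lambda+n(d+1-g).
\]
The bundle $V$ is \emph{very stable} if there is no nonzero nilpotent map $V\to V\otimes K_C$. By Laumon \cite{laumon} such bundles are stable, and they form a dense open subset $U$ of the moduli space. The complement of $U$ is the \emph{wobbly locus}. The schemes $Q(V)$ form a smooth projective family $\cQ\to U$, so every $\gamma\in\pi_1(U,V)$ has a Lefschetz number
\[
\Lef(\gamma)=\sum_i(-1)^i\tr\bigl(\gamma\mid H_i(Q(V),\QQ)\bigr).
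\]
It is the signed number of fixed points of the monodromy along $\gamma$. Each fixed point sweeps out a loop in $\cQ$, and the forgetful map $\lambda:\cQ\to J$ sends this loop to a class in $H_1(J,\ZZ)$. We write $\Lef_a(\gamma)$ for the signed number of fixed points of class $a$.

\begin{question}\label{question}
Does $\Lef(\gamma)$ depend on $\gamma$, and how many values does it take? For how many classes $a$ can $\Lef_a(\gamma)$ be nonzero?
\end{question}

The question comes from gauge theory, where $n=2$ and $\Lambda=\OO_C$. Multi-monopoles are solutions of the Seiberg--Witten equations with two spinors on a three-manifold. Their signed count depends on a metric and an auxiliary connection, and it can jump when these parameters cross a wall. Doan \cite{doan} showed that for generic product parameters on $S^1\times C$ the moduli space is $Q(V)$. The resulting count was computed by Thakar \cite{thakar}.

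To reach other chambers, Wilson \cite{wilson} uses parameters built from a loop $\gamma$ of bundles. He has shown that fixed points of the monodromy give rise to multi-monopoles, and he conjectures that the count in the spin$^c$ structure $(d,a)$ is $\Lef_a(\gamma)$. He finds that $\Lef$ is not constant if $g$ is odd and $d$ is $(g-1)/2$ or $g-1$, and in both cases he obtains finitely many values. For even $g$ his loops do not change the count. In genus two they all give $-8$, and he asks whether composite loops do better and what can be said about the refined counts \cite[\S1.3]{wilson}.

In section \ref{section:lefschetz} we answer the first part of Question \ref{question} for all curves, ranks and degrees.

\begin{mainthm}\label{thm:A}
The function $\Lef$ takes infinitely many values on $\pi_1(U)$ if and only if $0<m<2g-2$. In this range the following hold:
\begin{itemize}
\item[(i)] There is a loop $\gamma$ with $\limsup_{j\to\infty}|\Lef(\gamma^j)|^{1/j}>1$.
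\item[(ii)] If $m$ is odd, the values of $\Lef$ contain a progression $b+c\ZZ$ with $c\neq 0$.
\end{itemize}
\end{mainthm}

For $n=2$ and $\Lambda=\OO_C$ the range is $(g-1)/2<d<3(g-1)/2$, and (ii) applies whenever $g$ is even. This includes the case $g=2$, $d=1$. The second part of the question is treated in section \ref{section:refined}.

\begin{mainthm}\label{thm:B}
Assume $0<m<2g-2$. Then there are infinitely many $a\in H_1(J,\ZZ)$ such that $\Lef_a(\gamma)\neq 0$ for some $\gamma\in\pi_1(U)$.
\end{mainthm}

Both theorems are unconditional. Their translation into gauge theory depends on Wilson's conjecture, which we do not prove. Granting it, $S^1\times C$ has infinitely many chambers with distinct multi-monopole counts for every $g\geq2$, and no finite set of spin$^c$ structures supports all these counts.

The proofs need control of the singular fibres. By a \emph{chart} we mean an irreducible variety $S$ with a smooth morphism to the stack $\cB$ of all bundles of rank $n$ and determinant $\Lambda$. Let $\pi:\cQ_S\to S$ be the relative Quot scheme. In section \ref{section:nodes} we prove:

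\begin{mainthm}\label{thm:C}
Assume $m\geq 1$ and let $S$ be a chart. Then $\cQ_S$ is smooth, and there is a closed subset $Z\subset S$ of codimension at least two with the following property. Near every critical point of $\pi$ over $S\setminus Z$ there are analytic coordinates in which
\[
\pi(u,z_0,\dots,z_m)=(u,\ z_0^2+\dots+z_m^2).
\]
\end{mainthm}

In rank two the components $\cW_k$ of the wobbly divisor were found by Pal and Pauly \cite{palpauly}. Wilson showed that the singularities over a general stable point of $\cW_k$ are isolated hypersurface singularities, and he identified the singularity as an ordinary double point when $k=g$ and $d=g-1$. Corollary \ref{cor:ranktwo} gives the local monodromy in the remaining cases.

Theorem \ref{thm:A} is proved by restricting the family to a Hecke line. The total space over this line is birational to the Quot scheme of a larger bundle. For $m\le g-1$ it therefore inherits a holomorphic form of top degree from $J$. In section \ref{section:hecke} we show that this is incompatible with finite monodromy when the fibres have only ordinary double points. Larger values of $m$ follow by Serre duality.

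\section{Preliminaries}

\begin{conventions}
We work over $\CC$, and $\PP A$ is the space of lines in $A$. For a point $(L,[\alpha])$ of $Q(V)$ we write $W=V\otimes L$ and $N=W/\alpha(\OO_C)$. Every forgetful map to $J$ is called $\lambda$. The \emph{discriminant} of a chart is the set of critical values of $\pi$. We often use that removing a proper closed subvariety from a smooth irreducible variety induces a surjection on $\pi_1$. In particular, the monodromy along a loop in a chart which avoids the discriminant is also the monodromy along a loop in $U$. Scalars act trivially on $Q(V)$, so $\cQ\to U$ exists even when there is no universal bundle.
\end{conventions}

We begin with the standard deformation theory of $Q(V)$. In rank two, compare \cite{doan} and \cite[\S3]{wilson}.

\begin{lemma}\label{lemma:deformation}
For a chart $S$, the scheme $\cQ_S$ is smooth of dimension $\dim S+m$ at each of its points. At $(V,L,[\alpha])$ the kernel of $d\pi$ is $H^0(N)$. The cokernel is $H^1(N)$, which is dual to
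\[
\{\beta\in\Hom(W,K_C)\mid\beta\alpha=0\}.
\]
If $V$ is very stable, this space is zero.
\end{lemma}

\begin{proof}
The tangent and obstruction spaces of $Q(V)$ are $H^0(N)$ and $H^1(N)$, and $\chi(N)=m$. Serre duality gives $H^1(N)^\vee=\Hom(N,K_C)$, which is the displayed space. The obstruction map $H^1(\End_0V)\to H^1(N)$ is dual to $\beta\mapsto\alpha\beta\in H^0(\End_0V\otimes K_C)$. The latter map is injective, so the former is surjective. This gives the statements on $\cQ_S$ and $d\pi$. The last assertion holds because $\alpha\beta$ has square zero.
\end{proof}

The next lemma follows the method of Fulton and Lazarsfeld \cite{fl}.

\begin{lemma}\label{lemma:lefschetz}
Assume $m\geq1$ and $V\in U$. Then $Q(V)$ is nonempty and connected, and $\pi_1(U)$ acts trivially on $H^i(Q(V),\QQ)$ for $i\neq m$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a Poincar\'e bundle on $C\times J$, trivial on $\{x\}\times J$ for some $x\in C$. Let $p$ be the projection to $J$, and let $D$ be a reduced divisor of large degree. Put
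\[
A=p_*(V(D)\otimes\mathcal P),\qquad B=p_*\bigl(V(D)\otimes\mathcal P|_{D\times J}\bigr).
\]
Then $Q(V)\subset\PP A$ is the zero scheme of a section of $B\otimes\OO(1)$, and $\dim\PP A-\operatorname{rk}B=m$.

Embed $V(D)$ as a subsheaf of $H^{\oplus n}$, where $H$ is a line bundle of large degree. This makes $A$ a subbundle of $p_*(H\otimes\mathcal P)^{\oplus n}$. The dual of the Picard bundle $p_*(H\otimes\mathcal P)$ is ample \cite[\S2]{fl}, so $\OO(1)$ is ample on $\PP A$. As $B$ is a sum of numerically trivial line bundles, $B\otimes\OO(1)$ is ample.

Sommese's theorem \cite[Theorem 7.1.1]{pag} says that restriction from a projective manifold $P$ to the zero locus of a section of an ample bundle of rank $e$ is bijective on $H^i$ for $i<\dim P-e$. Hence $H^i(\PP A)\cong H^i(Q(V))$ for $i<m$. The case $i=0$ gives the first claim. Moreover, all classes of degree less than $m$ are polynomials in classes from $J$ and in the first Chern class of the universal subsheaf on $\{x\}\times Q(V)$. These classes are invariant under monodromy. Poincar\'e duality settles the degrees $i>m$.
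\end{proof}

\begin{lemma}\label{lemma:birational}
Assume $m\geq 1$, $\chi\leq1$ and $V\in U$. Then $\lambda:Q(V)\to J$ is birational onto its image.
\end{lemma}

\begin{proof}
Since $H^1(N)=0$, at each point of $Q(V)$ we have an exact sequence
\[
0\to H^0(W)/\langle\alpha\rangle\to H^0(N)\xrightarrow{d\lambda}H^1(\OO_C)\xrightarrow{\alpha}H^1(W)\to0.
\]
So the annihilator of the image of $d\lambda$ is $\{\beta\alpha\mid\beta\in\Hom(W,K_C)\}$, which has dimension $h^1(W)$. Let $L$ be a general point of the image. By generic smoothness this annihilator is the same for all $\alpha\neq0$. Thus the pairing
\[
H^0(W)\times\Hom(W,K_C)\to H^0(K_C)
\]
takes values in a space of dimension $h^1(W)$. It has no zero divisors by Lemma \ref{lemma:deformation}. If $h^1(W)>0$, Hopf's lemma shows that its values span a space of dimension at least $h^0(W)+h^1(W)-1$, so $h^0(W)=1$. If $h^1(W)=0$, then $h^0(W)=\chi\leq1$. In both cases the fibre $\PP H^0(W)$ is a point.
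\end{proof}

We regard a character $\psi:H_1(J,\ZZ)\to\CC^\times$ as a local system of rank one on $J$. The Lefschetz formula with local coefficients reads
\begin{equation}\label{eq:twisted}
\Lef(\gamma,\psi):=\sum_i(-1)^i\tr\bigl(\gamma\mid H_i(Q(V),\lambda^*\psi)\bigr)=\sum_a\Lef_a(\gamma)\,\psi(a).
\end{equation}
Let $Q'(V)$ be the Quot scheme of $V^\vee$ for the degree $2g-2-d$. Its expected dimension is $2g-2-m$, and we map it to $J$ by $L'\mapsto K_C\otimes L'^{-1}$. Note that $V^\vee$ is very stable if and only if $V$ is.

\begin{lemma}\label{lemma:duality}
The families $\cQ$ and $\cQ'$ over $U$ have the same numbers $\Lef(\gamma,\psi)$.
\end{lemma}

\begin{proof}
By symmetry assume $\chi\geq0$. Let $\rho$ and $\rho'$ be the maps from $\cQ$ and $\cQ'$ to $U\times J$. Their fibres are $\PP H^0(W)$ and $\PP H^1(W)^\vee$. So the odd direct images of $\CC$ vanish. The powers of the hyperplane class identify $R^{2i}\rho_*\CC$ and $R^{2i}\rho'_*\CC$ with the constant sheaves on $\{h^0(W)>i\}$ and $\{h^1(W)>i\}$. Therefore
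\[
R^{2i+2\chi}\rho_*\CC\cong R^{2i}\rho'_*\CC\quad(i\geq0),\qquad R^{2i}\rho_*\CC\cong\CC_{U\times J}\quad(0\leq i<\chi).
\]
Tensor with a local system of rank one on $J$ and push forward to $U$. Over a dense open subset of $U$ all the direct images are local systems. There the Leray spectral sequence shows that the two alternating sums of traces differ by $\chi$ times the Euler number of $J$, which is zero.
\end{proof}

\subsection{Hecke lines}\label{subsection:hecke}

We use the following form of the Hecke correspondence of Narasimhan and Ramanan \cite{nr}. Fix a point $x\in C$.

\begin{definition}
Let $V^-\subset V^+$ be bundles of rank $n$ with $\det V^+=\Lambda(x)$ and $V^+/V^-\cong\CC_x^{\oplus2}$. Their \emph{Hecke line} is the family of bundles $V^-\subsetneq V_t\subsetneq V^+$, indexed by $t\in\PP(V^+/V^-)\cong\PP^1$.
\end{definition}

The stack of such pairs is a Grassmann bundle over the stack of bundles $V^+$, and also over the stack of bundles $V^-$. So it is smooth and irreducible, and for a general pair both $V^+$ and $V^-$ are very stable.

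Choose an irreducible variety $T$ with a smooth map to this stack, and let $P\to T$ be the $\PP^1$-bundle of Hecke lines. Giving a pair with $V^-\subset V\subset V^+$ is the same as giving a line contained in a hyperplane of the fibre $V|_x$. Hence $P\to\cB$ is smooth, that is, $P$ is a chart.

\section{Singular fibres in codimension one}\label{section:nodes}

In this section we prove Theorem \ref{thm:C}. Fix a chart $S$ and put
\[
\Sigma=\operatorname{Proj}\operatorname{Sym}(\coker d\pi)\longrightarrow\cQ_S.
\]
By Lemma \ref{lemma:deformation} and relative Serre duality, $\Sigma$ is the moduli scheme of tuples $(s,L,[\alpha],[\beta])$ with $s\in S$ and $\beta\alpha=0$. Let $\Sigma^\circ$ be the open subset where $\alpha$ and $\beta$ have no common zero on $C$.

Let $\mathcal T$ be the stack of triples $(W,\alpha,\beta)$, where $W$ is any bundle of rank $n$ and $\alpha:\OO_C\to W$, $\beta:W\to K_C$ are nonzero with $\beta\alpha=0$. The map $(s,L)\mapsto V_s\otimes L$ goes from the product of $S$ with the Picard stack to the stack of all bundles of rank $n$. It is smooth, because $\End W=\End_0W\oplus\OO_C$. So the $\CC^\times$-bundle $\widetilde\Sigma\to\Sigma$ of choices of $\beta$ has a smooth map to $\mathcal T$, of relative dimension $\dim S-(n^2-1)(g-1)$.

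\begin{lemma}\label{lemma:smooth}
The scheme $\Sigma^\circ$ is smooth of dimension $\dim S-1$ at each of its points.
\end{lemma}

\begin{proof}
Suppose $\alpha$ and $\beta$ have no common zero. Then the linearization
\[
W\oplus(W^\vee\otimes K_C)\to K_C,\qquad(\dot\alpha,\dot\beta)\mapsto\beta\dot\alpha+\dot\beta\alpha
\]
of the equation $\beta\alpha=0$ is surjective on all of $C$. Call its kernel $E$. Deformations of the triple are then unobstructed locally on $C$, and they are governed by the complex
\[
\End W\to E,\qquad\xi\mapsto(\xi\alpha,-\beta\xi),
\]
placed in degrees $0$ and $1$. The obstructions lie in its second hypercohomology, which is $H^1$ of the cokernel.

The group $\mathrm{GL}_n$ acts transitively on pairs consisting of a nonzero vector and a nonzero covector which annihilates it. So the cokernel is supported on the zeros of $\alpha$ and $\beta$, and its $H^1$ vanishes. Hence $\mathcal T$ is smooth at our point, of dimension
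\[
\chi(E)-\chi(\End W)=-(g-1)+n^2(g-1).
\]
It follows that $\widetilde\Sigma$ is smooth of dimension $\dim S$ over $\Sigma^\circ$.
\end{proof}

\begin{lemma}\label{lemma:dense}
The following hold:
\begin{itemize}
\item[(i)] $\Sigma^\circ$ is dense in $\Sigma$.
\item[(ii)] If $\lambda$ is constant on a component of $\Sigma$, then $n=2$, $\chi=0$ and $L^2\otimes\Lambda\cong K_C$ on this component.
\end{itemize}
\end{lemma}

\begin{proof}
Take a point of $\Sigma$, and let $D_1$ and $D_2$ be the zero divisors of $\alpha$ and $\beta$. With $W'=\ker\beta$ we have exact sequences
\[
0\to\OO_C(D_1)\to W'\to M\to0,\qquad0\to W'\to W\to K_C(-D_2)\to0,
\]
where $M$ is a bundle of rank $n-2$. Conversely, two such extensions define a point of $\mathcal T$. On a curve the formation of $\operatorname{Ext}^1$ of vector bundles commutes with base change. So both extension classes extend along any one-parameter deformation of $(D_1,M,D_2)$. Such a deformation therefore lifts to $\mathcal T$, and by smoothness to $\widetilde\Sigma$.

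Moving $D_1$ away from $D_2$ proves (i). For (ii), start at a point of the component which lies on no other component. If $M$, $D_1$ or $D_2$ is nonzero, we can deform it so that $\det W=L^n\otimes\Lambda$ varies. Then $\lambda$ is not constant. Otherwise $n=2$ and $\det W\cong K_C$, which forces $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $Z$ be the closure of the union of two subsets of $S$. The first is the image of $\Sigma\setminus\Sigma^\circ$. It has codimension at least two by Lemmas \ref{lemma:smooth} and \ref{lemma:dense}. The second is the image of the set of points where $\Sigma^\circ\to S$ is not an immersion. There the differential has rank at most $\dim S-2$, so this image also has codimension at least two, by generic smoothness.

Over $S\setminus Z$ the map $\Sigma\to S$ is unramified. Its fibres are then finite, so $d\pi$ has corank one at every critical point. Thus there are local coordinates with
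\[
\pi(u,z)=(u,\Phi(u,z)),\qquad z\in\CC^{m+1},
\]
and $\Sigma$ is the subscheme $\{\partial\Phi/\partial z=0\}$. The kernel of the differential of $\Sigma\to S$ is the kernel of the Hessian $\partial^2\Phi/\partial z^2$. So the Hessian is nondegenerate, and the Morse lemma with parameters finishes the proof.
\end{proof}

We record the Picard--Lefschetz formula in this setting; see \cite{lamotke}. Let $\Delta$ be a divisorial component of the discriminant. Let $\tau$ be a \emph{meridian} of $\Delta$, that is, the boundary of a small disc transverse to $\Delta$ at a general point. Over the disc the total space is smooth and the projection has nondegenerate critical points. The monodromy is the product of the Dehn twists in disjoint vanishing spheres $\delta_1,\dots,\delta_\nu$.

The local system $\lambda^*\psi$ is trivial on a ball around each critical point. So the spheres define classes $\delta_i\in H_m(Q,\lambda^*\psi)$ and $\delta_i^\vee\in H_m(Q,\lambda^*\psi^{-1})$ in a nearby fibre $Q$. Then $\tau$ acts trivially in degrees other than $m$, and in degree $m$ we have
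\begin{equation}\label{eq:PL}
\tau(y)=y+\varepsilon\sum_{i=1}^{\nu}\langle y,\delta_i^\vee\rangle\,\delta_i,
\end{equation}
where the sign $\varepsilon$ depends only on $m$. Take $\psi=1$. If $m$ is even, $\tau$ is a product of reflections in $\nu$ mutually orthogonal vectors. If $m$ is odd, then $(\tau-1)^2=0$. In both cases $\langle\tau y-y,y\rangle=\pm\sum_i\langle y,\delta_i\rangle^2$. So $\tau$ is nontrivial on $H_m(Q,\QQ)$ as soon as one $\delta_i$ is nonzero in this group.

For $n=2$ and $\Lambda=\OO_C$, let $\cW_k$ be the closure of the set of semistable bundles with a line subbundle $F$ of degree $1-k$ such that $F^2\otimes K_C$ is effective. By \cite[Theorem 1.1]{palpauly} it is a divisor for $\lceil g/2\rceil\leq k\leq g$, and this divisor is irreducible if $k<g$.

\begin{corollary}\label{cor:ranktwo}
Assume $n=2$, $\Lambda=\OO_C$, $m\geq1$ and $\max\{2,\lceil g/2\rceil\}\leq k\leq g$. A meridian $\tau$ of a component of $\cW_k$ acts as a product of $\nu=\binom{2g-2k}{d+1-k}$ disjoint Dehn twists. We have $\Lef(\tau)=\Lef(1)-2\nu$ for odd $g$, and $\Lef(\tau)=\Lef(1)$ for even $g$.
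\end{corollary}

\begin{proof}
The count of critical points is Wilson's, and we recall it. By Nollau \cite[Theorem B]{nollau}, a general $V\in\cW_k$ has only one line subbundle $F$ with $F^2\otimes K_C$ effective. Here $F^2\otimes K_C=\OO_C(D)$ for a general effective divisor $D$ of degree $2g-2k\leq g$. So $D$ is reduced and does not move. The critical points correspond to the decompositions $D=D_1+D_2$ with $\deg D_1=d+1-k$, through $L=F^{-1}(D_1)$. Now apply Theorem \ref{thm:C} and \eqref{eq:PL}, noting that $m=2d+1-g$.
\end{proof}

\section{Monodromy along a Hecke line}\label{section:hecke}

The following criterion is in the spirit of the results of Viehweg and Zuo \cite{vz} on fibrations over $\PP^1$ with few singular fibres. We give a direct proof.

\begin{proposition}\label{prop:infinite}
Let $X$ be a connected projective manifold of dimension $m+1\geq2$ with $H^0(X,K_X)\neq0$. Let $f:X\to\PP^1$ be a surjective morphism whose critical points are nondegenerate. Then the monodromy group of $f$ on $H^m$ of a smooth fibre is infinite.
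\end{proposition}

\begin{proof}
Choose a coordinate $t$ on $\PP^1$ such that $\infty$ is a regular value, and let $B\subset\mathbb A^1$ be the set of the other regular values. Take $0\neq\omega\in H^0(K_X)$. For $t\in B$ the equation $\omega=df\wedge\omega_t$ defines a holomorphic $m$-form $\omega_t$ on the fibre $X_t$. Put
\[
h(t)=\Bigl|\int_{X_t}\omega_t\wedge\overline{\omega_t}\Bigr|.
\]
As $dt$ has a double pole at infinity, $h(t)=O(|t|^{-4})$ for $t\to\infty$.

We claim that $h(t)=O\bigl(\log(1/|t-t_0|)\bigr)$ near a critical value $t_0$. We may take $t_0=0$. Up to a constant, $h$ is the density of the image under $f$ of the measure $|\omega\wedge\overline\omega|$. The complement of a neighbourhood of the critical points contributes a bounded amount. Near a critical point choose coordinates with
\[
f=z_0z_1+q(z'),\qquad q(z')=z_2^2+\dots+z_m^2.
\]
The image of Lebesgue measure on the unit bidisc under $z_0z_1$ has density proportional to $\log^+(1/|t|)$. This proves the claim for $m=1$. For $m\geq2$ the local contribution is at most a constant times
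\[
\int_{|z_i|<1}\log^+\frac1{|t-q(z')|}\;d\mathrm{vol}(z').
\]
This is bounded, because $\int_{|z|<1}\log^+(1/|c-z^2|)\,d\mathrm{vol}(z)$ is bounded uniformly in $c\in\CC$.

Suppose the monodromy is finite. Then $R^mf_*\QQ$ becomes constant on a connected finite \'etale cover $B'\to B$. By Deligne's theorem of the fixed part \cite[\S4.1]{deligne}, the Hodge components of a global flat section are flat. So the Hodge decomposition is constant on $B'$. Thus $t\mapsto[\omega_t]$ is a holomorphic map from $B'$ to a fixed Hermitian vector space $H^{m,0}$, and its squared norm is $h$. By the two estimates it extends holomorphically to the smooth compactification of $B'$, and it vanishes over $\infty$. Hence it is zero. This gives $\omega=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:hecke}
Assume $1\leq m\leq g-1$. Then the monodromy on $H^m(Q(V_t),\QQ)$ along a general Hecke line is infinite. Moreover, the discriminant of the chart $P$ has a divisorial component whose meridian acts nontrivially on $H_m(Q,\QQ)$.
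\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:C} to the chart $P$ of section \ref{subsection:hecke}. The set $Z$ does not dominate $T$. So a general Hecke line avoids $Z$, and it meets the discriminant transversally at smooth points of its divisorial components. Its general member is very stable, and so are $V^+$ and $V^-$.

We have $\chi(V^\pm\otimes L)=\chi\pm1$. By Lemmas \ref{lemma:deformation} and \ref{lemma:lefschetz}, $Q(V^+)$ is a connected projective manifold of dimension $m+1$, and $Q(V^-)$ is a smooth subscheme of codimension two. Let $\mathcal L^{-1}\subset V^+$ be the universal subsheaf on $C\times Q(V^+)$. Reduction modulo $V^-$ gives a section $\sigma$ of $\mathcal L|_x\otimes(V^+/V^-)$ with zero scheme $Q(V^-)$. A subsheaf lies in $V_t$ exactly when $\sigma$ lies in the line $t$. So the relative Quot scheme $f:X\to\PP^1$ of the Hecke line is the blowup of $Q(V^+)$ along $Q(V^-)$.

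In particular $X$ is smooth. The fibres of $f$ have only ordinary double points, so its critical points are nondegenerate. Since $\chi+1\leq1$, Lemma \ref{lemma:birational} applies to $V^+$. Hence $X\to J$ is an immersion at a general point, and some holomorphic $(m+1)$-form on $J$ pulls back to a nonzero section of $K_X$. Proposition \ref{prop:infinite} gives the first claim. The second follows because the monodromy group of $f$ is generated by loops around its critical values.
\end{proof}

\section{Lefschetz numbers}\label{section:lefschetz}

Assume $m\geq1$, and let $\Gamma$ be the image of $\pi_1(U)$ in $\mathrm{GL}(H_m(Q(V),\QQ))$. The monodromy of a smooth projective family over a smooth variety is semisimple \cite[Th\'eor\`eme 4.2.6]{deligne}. So the algebra $R$ spanned by $\Gamma$ is semisimple, and the form $\tr(yz)$ is nondegenerate on $R$. In other words:
\begin{equation}\label{eq:trace}
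\text{for every $0\neq y\in R$ there is $\gamma\in\Gamma$ with $\tr(\gamma y)\neq0$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lemma:duality} replaces $m$ by $2g-2-m$, which has the same parity. So we may assume $m\leq g-1$. If $m<0$, then $Q(V)$ is empty. If $m=0$, it is finite and $0\leq\Lef(\gamma)\leq\#Q(V)$.

Now assume $m\geq1$. By Lemma \ref{lemma:lefschetz} there is a constant $c_0$ with
\[
\Lef(\gamma)=c_0+(-1)^m\tr(\gamma\mid H_m),
\]
and $\Gamma$ is infinite by Proposition \ref{prop:hecke}.

For (i) we use Burnside's argument. Choose a basis $\gamma_1,\dots,\gamma_r\in\Gamma$ of $R$. By \eqref{eq:trace} an element $\gamma\in\Gamma$ is determined by the integers $\tr(\gamma_i\gamma)$. As $\Gamma$ is infinite, the traces of its elements are unbounded. So some $\gamma\in\Gamma$ has an eigenvalue $\mu$ with $|\mu|>1$. The rational function $\sum_j\tr(\gamma^j)z^j$ has a pole at $1/\mu$. Hence $\limsup|\tr(\gamma^j)|^{1/j}\geq|\mu|$.

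For (ii) take a meridian $\tau$ which acts nontrivially, as provided by Proposition \ref{prop:hecke}. Since $m$ is odd, $\tau^j=1+j(\tau-1)$ on $H_m$ for all $j\in\ZZ$. By \eqref{eq:trace} there is $\gamma$ with $c=\tr(\gamma(\tau-1))\neq0$. Then $\Lef(\gamma\tau^j)=\Lef(\gamma)-jc$.
\end{proof}

\section{Refined counts}\label{section:refined}

To prove Theorem \ref{thm:B} we drag the vanishing cycles along the discriminant, so that they wind around $J$. We first find a divisor along which this is possible.

\begin{lemma}\label{lemma:good}
Assume $1\leq m\leq g-1$. There is a chart with a divisorial component $\Delta$ of its discriminant such that:
\begin{itemize}
\item[(1)] a meridian of $\Delta$ acts nontrivially on $H_m(Q,\QQ)$;
\item[(2)] $\lambda$ is nonconstant on every component of $\Sigma$ which dominates $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(n,\chi)\neq(2,0)$, this follows from Proposition \ref{prop:hecke} and Lemma \ref{lemma:dense}(ii).

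Assume $(n,\chi)=(2,0)$. After a twist we have $\Lambda=\OO_C$ and $d=m=g-1$. Consider the extensions
\[
0\to F\to V\to F^{-1}\to0,\qquad F^2\otimes K_C\cong\OO_C(p+q),
\]
with general points $p,q\in C$ and general class $e\in H^1(F^2)=H^0(K_C\otimes F^{-2})^\vee$. They sweep out a divisor in $\cB$. For $g\geq3$ it is $\cW_{g-1}$. For $g=2$ the bundle $F$ is general in $\Pic^0(C)$, and the extensions form a two-dimensional family of simple bundles in the three-dimensional stack $\cB$. Choose a chart which meets this divisor, and let $\Delta$ be a component of its preimage.

For $L\in J$ the coboundary $H^0(F^{-1}\otimes L)\to H^1(F\otimes L)$ is the bilinear form $(s,s')\mapsto e(ss')$ on
\[
H^0(F^{-1}\otimes L)\times H^0(K_C\otimes F^{-1}\otimes L^{-1}).
\]
Let $r$ be the smaller of the dimensions of these spaces. If $e$ is a sum of evaluations at $r$ general points, the form has rank $r$. So for fixed $L$ and general $e$ the coboundary has maximal rank. We use this twice.

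First let $L$ be a theta characteristic. Then $(F\otimes L)^2\cong\OO_C(p+q)$. As $p\neq q$ and $h^0(\OO_C(p+q))=1$, the line bundle $F\otimes L$ of degree one is not effective. The two spaces above coincide, so the coboundary is bijective and $H^0(V\otimes L)=0$. There are only finitely many theta characteristics, so Lemma \ref{lemma:dense}(ii) gives (2).

Next let $L=F^{-1}(p)$. Then $W$ is an extension of $K_C(-q)$ by $\OO_C(p)$. The natural maps $\alpha:\OO_C\to W$ and $\beta:W\to K_C$ define a critical point of $\pi$, so $\Delta$ lies in the discriminant. Both spaces above have dimension $g-1$, so $h^0(W)=1$.

Let $f:X\to\mathbb D$ be the family over a small disc transverse to $\Delta$ at a general point. At our critical point the tangent space of $X$ is $H^0(N)$, of dimension $m+1=g$. The kernel of $d\lambda$ on it is $H^0(W)/\langle\alpha\rangle=0$. So the pullback $\omega$ of a nonzero holomorphic $g$-form on $J$ does not vanish at this point. Write $\omega=df\wedge\omega_t$, so that $\omega_t$ is a closed $m$-form on $X_t$. In coordinates with $f=\sum z_i^2$, and for small $t>0$, the vanishing cycle $\delta_t$ is the real sphere of radius $\sqrt t$. Therefore
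\[
\int_{\delta_t}\omega_t=c\,t^{(m-1)/2}\bigl(1+O(t^{1/2})\bigr)\qquad\text{with }c\neq0.
\]
Hence $\delta_t\neq0$ in $H_m(X_t,\QQ)$, and (1) follows from the remarks after \eqref{eq:PL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lemma:duality} we may assume $m\leq g-1$. Take $\Delta$ as in Lemma \ref{lemma:good}. Remove from it $Z$ and the singular points of the discriminant. After shrinking further, there is a connected finite \'etale cover $\Delta'\to\Delta$ over which the critical points form disjoint sections $\sigma_1,\dots,\sigma_\nu$.

Each morphism $\lambda\circ\sigma_i:\Delta'\to J$ is nonconstant. It extends to a smooth compactification of $\Delta'$, where some holomorphic one-form on $J$ pulls back to a nonzero form. This form has a nonzero period. So each map $H_1(\Delta',\ZZ)\to H_1(J,\ZZ)$ is nonzero. The target is torsion free, so there is one loop in $\Delta'$ whose images $a_1,\dots,a_\nu\in H_1(J,\ZZ)$ are all nonzero.

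Push this loop slightly off $\Delta$, to a loop $\eta$ in the complement of the discriminant. Let $\tau$ be a meridian with the same base point. Along $\eta$ the $i$-th vanishing cycle stays in a small ball around the moving point $\sigma_i$. Hence
\[
\eta(\delta_i)=\pm\psi(a_i)\,\delta_i\quad\text{in }H_m(Q,\lambda^*\psi),
\]
with signs independent of $\psi$. Replacing $\eta$ by $\eta^2$ and $a_i$ by $2a_i$, we may assume that all signs are positive.

By Lemma \ref{lemma:good}(1) and \eqref{eq:trace} there is $\gamma\in\pi_1(U)$ with $\tr(\gamma(\tau-1))\neq0$ on $H_m(Q,\QQ)$. Formula \eqref{eq:PL} gives, for all $j\geq0$,
\begin{equation}\label{eq:difference}
\Lef(\gamma\eta^j\tau,\psi)-\Lef(\gamma\eta^j,\psi)=(-1)^m\varepsilon\sum_{i=1}^\nu\psi(a_i)^j\,\langle\gamma\delta_i,\delta_i^\vee\rangle.
\end{equation}
Each twisted intersection number $\langle\gamma\delta_i,\delta_i^\vee\rangle$ is a Laurent polynomial in $\psi$ which does not depend on $j$. Let $E\subset H_1(J,\ZZ)$ be a finite set containing all their exponents.

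At $\psi=1$ the right side of \eqref{eq:difference} is $(-1)^m\tr(\gamma(\tau-1))\neq0$. So it is a nonzero Laurent polynomial for every $j$. By \eqref{eq:twisted} there is a class
\[
a\in\bigcup_{i=1}^\nu(E+ja_i)
\]
for which $\Lef_a(\gamma\eta^j\tau)$ or $\Lef_a(\gamma\eta^j)$ is nonzero. Since all $a_i$ are nonzero, these classes leave every finite set as $j\to\infty$.
\end{proof}

\end{document}
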